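\documentclass[11pt,fleqn]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand\R{{\mathbb R}}
\newcommand\Sp{{\mathbb S}}
\newcommand\DD{{\mathcal D}}
\newcommand\LL{{\mathcal L}}
\newcommand\Sch{{\mathcal S}}
\newcommand{\jp}[1]{\langle #1 \rangle}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\newtheorem{defin}[theo]{Definition}
\numberwithin{equation}{section}

\title[A short proof of exponential convergence without cut-off]
{A short proof of exponential convergence for the homogeneous Boltzmann
equation for hard potentials without cut-off}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of Tristani's theorem on the exponential
relaxation of the spatially homogeneous Boltzmann equation, for hard potentials
with a moderate angular singularity. We reach every rate below the spectral gap
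of the linearized operator, in $L^1$ and in relative entropy. The proof
consists of two differential inequalities for the nonlinear equation. They show
that the relative entropy plus a small multiple of
$\int (f-\mu)^2 (f+\mu)^{-1} \jp{v}^8 \, dv$, where $\mu$ is the equilibrium,
decays exponentially. We use no semigroup theory, no pointwise lower bound and
no preliminary rate of convergence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The model}
We study the large time behavior of a velocity distribution
$f=f_t(v)\ge 0$ governed by
\begin{equation}\label{eq:Bol}
\partial_t f = Q(f,f), \qquad
Q(g,f) := \int_{\R^3\times\Sp^2} B \, [g'_* f' - g_* f] \, d\sigma \, dv_* .
\end{equation}
For any function $\varphi$, the symbols $\varphi,\varphi_*,\varphi',\varphi'_*$
stand for its values at $v,v_*,v',v'_*$, where
\[
v' = \frac{v+v_*}{2} + \frac{|v-v_*|}{2}\,\sigma, \qquad
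v'_* = \frac{v+v_*}{2} - \frac{|v-v_*|}{2}\,\sigma .
\]
Let $\theta$ be the angle between $\sigma$ and $\kappa:=(v-v_*)/|v-v_*|$. Our
hypotheses on the kernel are those of~\cite{Tri}:
\begin{itemize}
\item it vanishes for $\theta>\pi/2$, which is the usual normalization, and
\begin{equation}\label{eq:kernel}
B = |v-v_*|^\gamma \, b(\cos\theta), \qquad \gamma\in(0,1);
\end{equation}
\item there are $c_b>0$ and $s\in(0,1/2)$ such that
\begin{equation}\label{eq:sing}
\forall\,\theta\in(0,\pi/2], \qquad
c_b\,\theta^{-1-2s} \le \sin\theta \; b(\cos\theta) \le c_b^{-1}\,\theta^{-1-2s}.
\end{equation}
\end{itemize}
Thus $\int_{\Sp^2}\theta^p\, b\,d\sigma$ is finite for $p>2s$, and in
particular for $p=1$.

The initial datum is normalized by
\begin{equation}\label{eq:norm}
\int_{\R^3} f_0(v)\,(1,v,|v|^2)\,dv = (1,0,3),
\end{equation}
so that the equilibrium is $\mu(v):=(2\pi)^{-3/2}e^{-|v|^2/2}$. The relative
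entropy and the entropy production are
\[
H(f|\mu) := \int_{\R^3} f\log\frac f\mu\,dv, \qquad
D(f) := \frac14\int B\,(f'f'_*-ff_*)\log\frac{f'f'_*}{ff_*}
\,d\sigma\,dv_*\,dv .
\]
Here $(x-y)\log(x/y)$ is extended to $[0,\infty)^2$ by lower semicontinuity.

\subsection{Function spaces and notations}
We write $\jp v:=(1+|v|^2)^{1/2}$, and $\Sch$ for the Schwartz space on $\R^3$.
An integral without differentials is taken over $(v,v_*,\sigma)$ if it contains
$B$, and over $v$ otherwise. The value of $C$ may vary. It depends on $B$ and on
bounds in $\Sch$ for the functions at hand, but never on time.

The measure $B\,d\sigma\,dv_*\,dv$ is invariant under the pre-post collisional
change of variables and under the exchange of the two particles. It is therefore
invariant under their composition
\begin{equation}\label{eq:swap}
(v,v_*,v',v'_*) \longmapsto (v'_*,v',v_*,v).
\end{equation}

To a distribution $f\ge0$ we attach
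\[
h:=f-\mu, \qquad u:=\sqrt f-\sqrt\mu, \qquad
q:=\frac{(f-\mu)^2}{f+\mu}, \qquad E_k:=\int q\,\jp v^k .
\]
The quantity $E_0$ is known in statistics as the triangular discrimination
\cite{Top}. We have $q/u^2=(\sqrt f+\sqrt\mu)^2/(f+\mu)\in[1,2]$, and
$x\log x-x+1\ge(\sqrt x-1)^2$ for $x \ge 0$. For $f$ of unit mass, this gives
\begin{equation}\label{eq:compare}
u^2\le q\le |h|, \qquad
\tfrac12\|h\|_{L^1}^2\le E_0\le 2\|u\|_{L^2}^2\le 2H(f|\mu),
\end{equation}
where the bound on $\|h\|_{L^1}$ is the Cauchy--Schwarz inequality.

\subsection{Main results and known results}

\subsubsection{Convergence to equilibrium}
Our purpose is to prove the following statement, in which $\lambda_0>0$ is the
spectral gap of the linearized operator (see Theorem~\ref{th:gap}).

\begin{theo}\label{th:main}
Assume \eqref{eq:kernel} and \eqref{eq:sing}. Let $f_0\ge0$ have finite entropy
and satisfy~\eqref{eq:norm}, and let $f_t$ be a smooth solution of
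\eqref{eq:Bol} issued from $f_0$ (Definition~\ref{def:sol}). For every
$\lambda\in(0,\lambda_0)$ there is $C>0$ such that
\[
\forall\,t\ge0, \qquad
\|f_t-\mu\|_{L^1}\le C\,e^{-\lambda t}
\quad\text{and}\quad
H(f_t|\mu)\le C\,e^{-2\lambda t}.
\]
\end{theo}

The $L^1$ estimate is the main theorem of Tristani~\cite{Tri}, who states it
for $\lambda<\min(\lambda_0,\lambda_k)$, with $\lambda_k$ a constant coming
from a Povzner inequality. We work with the same class of solutions.

\begin{defin}\label{def:sol}
A \emph{smooth solution} is a nonnegative weak solution
$f\in C(\R^+,L^1)$ of~\eqref{eq:Bol} with the following properties:
\begin{itemize}
\item $f_t$ satisfies \eqref{eq:norm} for all $t\ge0$;
\item $H(f_t|\mu)+\int_0^t D(f_\tau)\,d\tau\le H(f_0|\mu)$ for all $t\ge0$;
\item for all $t_0>0$ and $N,\ell\ge0$, the norms
$\|\jp v^\ell f_t\|_{L^1}$ and $\|\jp v^\ell f_t\|_{H^N}$ are bounded
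on $[t_0,\infty)$.
\end{itemize}
\end{defin}

For the existence of such solutions, see \cite{Ark1,Wenn,CH} and the discussion
in~\cite{Tri}. By Sobolev embedding, the last property implies that
$(f_t)_{t\ge1}$ is bounded in $\Sch$, hence relatively compact in $\Sch$.

\smallskip
Let us review the earlier approaches. Under Grad's cut-off, exponential
convergence goes back to Arkeryd~\cite{Ark2}, and Mouhot~\cite{Mou2} made it
quantitative. The proof of~\cite{Tri} follows the same plan. Villani's entropy
inequality~\cite{Vill} and Mouhot's lower bound~\cite{Mou1} first bring the
solution close to $\mu$. The linearized operator is then split into a
regularizing part and a dissipative part, so that the enlargement theorem of
Gualdani, Mischler and Mouhot~\cite{GMM} yields the decay of its semigroup in a
weighted $L^1$ space. Bilinear estimates and Duhamel's formula finish the
argument. The later perturbative theories in the torus \cite{HTT,AMSY} also go
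through the decay of this semigroup.

A direct approach would be to use Cercignani's inequality
$D(f)\ge c\,H(f|\mu)$, but it is false in general~\cite{BC}. Wang and
Li~\cite{WL} have recently shown that it holds under an entropy bound exactly
when $\gamma+2s\ge2$. They also show that an exponential moment restores it
exactly when its order is at least $(2-\gamma-2s)/(1-s)$. The moments created
in Fournier's theorem~\cite{Four} have order $\min(\gamma/(1-s),2)$, which meets
this threshold only for $\gamma+s\ge1$.

\subsubsection{The two differential inequalities}
From the linearized theory we need only the inequality which defines the rate.
Let $\LL h:=Q(\mu,h)+Q(h,\mu)$. The Dirichlet form of $-\LL$ in
$L^2(\mu^{-1}dv)$, evaluated at $\mu g$, is
\[
\DD(g):=\frac14\int B\,\mu\mu_*\,(g'+g'_*-g-g_*)^2\in[0,\infty].
\]
Let $\Pi$ be the orthogonal projection of $L^2(\mu\,dv)$ onto the span of
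$1,v_1,v_2,v_3,|v|^2$.

\begin{theo}[Baranger and Mouhot {\cite[Theorem 1.1]{BM}}]\label{th:gap}
There is $\lambda_0>0$ such that
\begin{equation}\label{eq:gap}
\forall\,g\in L^2(\mu\,dv), \qquad
\DD(g)\ge\lambda_0\,\|g-\Pi g\|^2_{L^2(\mu\,dv)} .
\end{equation}
\end{theo}

The result of \cite{BM} is applied here to the kernel symmetrized under
$\sigma\mapsto-\sigma$, whose angular part is bounded below and which gives the
same $\DD$. From now on $\lambda_0$ is the best constant in~\eqref{eq:gap}.

Expanding $D(f)$ in the variable $u$ and using \eqref{eq:gap}, we obtain
Cercignani's inequality along the solution up to a small error
(Proposition~\ref{prop:entropy}): for any $\lambda<\lambda_0$,
\begin{equation}\label{eq:first}
\frac{d}{dt}H(f_t|\mu)\le-2\lambda\,H(f_t|\mu)+o(1)\,E_8
\qquad\text{as } t\to\infty .
\end{equation}
The key point is that the error $E_8$ is itself damped, as fast as we wish, up
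to a source which is \emph{linear} in the entropy.

\begin{theo}\label{th:tail}
Under the assumptions of Theorem~\ref{th:main}, for every $\Lambda>0$ there is
$C_\Lambda>0$ such that
\begin{equation}\label{eq:second}
\forall\,t\ge1, \qquad
\frac{d}{dt}E_8\le-\Lambda\,E_8+C_\Lambda\,H(f_t|\mu).
\end{equation}
\end{theo}

Theorem~\ref{th:main} follows by adding a small multiple of \eqref{eq:second}
to \eqref{eq:first}. The choice of $q$ is what makes this work. It is quadratic
in $h$ where $f$ is close to $\mu$, so it can be compared with the entropy. It
is linear in $f$ where $f\gg\mu$, so it behaves like a moment. It is also convex
in $f$, which takes care of the angular singularity in the leading term.

Besides Theorem~\ref{th:gap}, we quote only the equality case of the $H$ theorem
and the change of variables known as the cancellation lemma. We do not reprove
the semigroup estimate of~\cite{Tri}, since it is not needed.

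\smallskip
Several ingredients come from earlier work. Golse and
Saint-Raymond~\cite[Section~3]{GSR} applied the spectral gap to
$\sqrt{f/\mu}-1$ in order to exploit the entropy production, for cut-off
kernels. Wang and Li~\cite[Section~2]{WL} use the same expansion, the
identity~\eqref{eq:constraint}, and weighted norms of $u$, which they bound by
$D(f)$ at a fixed time. The splitting $h=q+2\mu a$ below is a variant of a
decomposition of Bardos, Golse and Levermore~\cite{BGL}.
Lemma~\ref{lem:Povzner} is of Povzner type~\cite{Pov}, and the absorption of
$Q(h,\mu)$ by a large polynomial weight is familiar from \cite{GMM,Tri,AMSY}.
Our contribution is Theorem~\ref{th:tail} and its coupling with the entropy.

\section{The weighted distance}\label{sec:tail}

This section is devoted to Theorem~\ref{th:tail}.

\subsection{Collisional estimates}
We begin with three pointwise bounds.

\begin{lem}\label{lem:point}
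Let $f,g$ belong to a bounded subset of $\Sch$, let $\ell\ge0$, and let
$k\ge2$ be an even integer. For $\theta\le\pi/2$,
\begin{align}
&|g'_*f'-g_*f|\le C_\ell\,\theta\,(1+|v|^2+|v_*|^2)^{-\ell},
\label{eq:pair}\\
&|f'-f|\le C\,\theta\,\jp{v_*}^6\,\jp{v-v_*}^{-5},
\label{eq:single}\\
&\big|\jp{v'}^k-\cos^k(\theta/2)\,\jp v^k-\sin^k(\theta/2)\,\jp{v_*}^k\big|
\le C_k\,\theta\,\jp v^{k-1}\jp{v_*}^{k-1}.
\label{eq:weight}
\end{align}
\end{lem}

\begin{proof}
Move $\sigma$ along a great circle, starting from $\kappa$. The pair
$(v',v'_*)$ then leaves $(v,v_*)$ along a curve of length
$\theta|v-v_*|/\sqrt2$, on which $|v'|^2+|v'_*|^2$ is constant. The mean value
theorem gives~\eqref{eq:pair}.

The triangle $v,v',v_*$ has a right angle at $v'$, and
$|v'-v|=|v-v_*|\sin(\theta/2)$. Any $z\in[v,v']$ thus satisfies
$|z-v_*|\ge|v'-v_*|\ge|v-v_*|/\sqrt2$, so that
$\jp{v-v_*}\le2\jp z\jp{v_*}$. Since $|\nabla f(z)|\le C\jp z^{-6}$, we
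get~\eqref{eq:single}.

Finally, write $\sigma=\cos\theta\,\kappa+\sin\theta\,\omega$ with
$\omega\perp\kappa$, so that $\omega\cdot v=\omega\cdot v_*$. Then
\[
\jp{v'}^2=\cos^2(\theta/2)\,\jp v^2+\sin^2(\theta/2)\,\jp{v_*}^2
+\sin\theta\,|v-v_*|\;\omega\cdot v ,
\]
and the last term is bounded in modulus by
$\theta(|v|+|v_*|)\min(|v|,|v_*|)\le2\theta\jp v\jp{v_*}$. Raise this identity
to the power $k/2$. Apart from the pure powers of the first two terms, each
monomial contains a factor $O(\theta)$ and has degree at most $k-1$ in each of
$\jp v$ and $\jp{v_*}$. This proves~\eqref{eq:weight}.
\end{proof}

By \eqref{eq:pair}, the integral $Q(g,f)$ converges absolutely, and
\begin{equation}\label{eq:Qbound}
|Q(g,f)|\le C_\ell\,\jp v^{-\ell}\qquad\text{for all }\ell .
\end{equation}
A smooth solution is continuous in $L^1$ and relatively compact in $\Sch$ on
$[1,\infty)$, so it is continuous in $\Sch$ there. By dominated convergence
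$Q(f_t,f_t)$ is continuous, and \eqref{eq:Bol} holds pointwise for $t\ge1$.

\smallskip
We now fix the weight $m:=\jp v^8$ and set
\[
\beta:=\int_{\Sp^2} b(\cos\theta)\,\sin^2(\theta/2)\,d\sigma\in(0,\infty).
\]

\begin{lem}\label{lem:Povzner}
Let $f\ge0$ have unit mass and belong to a bounded subset of $\Sch$, and let
$k\in\{8,16\}$. Then
\begin{align}
&\int_{\R^3\times\Sp^2} B\,f_*\,(m'-m)\,d\sigma\,dv_*
\le-\beta\,\jp v^{8+\gamma}+C\jp v^8,
\label{eq:loss}\\
&\int_{\R^3\times\Sp^2} B\,|\mu'-\mu|\,\jp{v'}^k\,d\sigma\,dv
\le2^{1-k/2}\beta\,\jp{v_*}^{k+\gamma}+C\jp{v_*}^k .
\label{eq:gain}
\end{align}
The constant $C$ depends on $b$ only through an upper bound for
$\int_{\Sp^2}\theta\,b\,d\sigma$.
\end{lem}

\begin{proof}
We use $\gamma\le1$ and
$\jp v^\gamma-\jp{v_*}^\gamma\le|v-v_*|^\gamma\le\jp v^\gamma+\jp{v_*}^\gamma$.
Since $1-\cos^8(\theta/2)\ge\sin^2(\theta/2)$, inequality \eqref{eq:weight}
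gives
\[
m'-m\le-\sin^2(\theta/2)\,m+C\,\theta\,\jp v^7\jp{v_*}^8 ,
\]
and \eqref{eq:loss} follows by integration.

For \eqref{eq:gain}, put $w:=\jp v^k$ and write
\[
|\mu'-\mu|\,w'\le|(\mu w)'-\mu w|+\mu\,|w'-w| .
\]
By \eqref{eq:single} applied to $\mu w$, the first term contributes at most
$C\jp{v_*}^6$. For the second one, \eqref{eq:weight} and
$\sin^2(\theta/2)\le1/2$ give
\[
|w'-w|\le2^{1-k/2}\sin^2(\theta/2)\,\jp{v_*}^k
+C\,\theta\,\jp v^k\jp{v_*}^{k-1},
\]
which we integrate against $B\mu$.
\end{proof}

We also recall the cancellation lemma \cite[Lemma~1]{ADVW}. If $b$ is integrable
and $\jp v^\gamma\varphi\in L^1$, then for every $v_*$,
\begin{equation}\label{eq:cancel}
\int_{\R^3\times\Sp^2}B\,(\varphi'-\varphi)\,d\sigma\,dv
=S\int_{\R^3}|v-v_*|^\gamma\,\varphi\,dv ,
\end{equation}
where
$S:=\int_{\Sp^2}b\,\big(\cos^{-3-\gamma}(\theta/2)-1\big)\,d\sigma
\le C\int_{\Sp^2}\theta\,b\,d\sigma$.

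\subsection{Proof of Theorem~\ref{th:tail}}
Set
\[
a:=\frac{f-\mu}{f+\mu}\in[-1,1], \qquad
\psi:=2a-a^2, \qquad \chi:=2a+a^2 .
\]
From $h=a(h+2\mu)$ and $q=ah=(f+\mu)a^2$, we get
\begin{equation}\label{eq:algebra}
h=q+2\mu a, \qquad \mu a^2\le q, \qquad |\chi|\le3|a|\le3 .
\end{equation}
Moreover $\partial q/\partial f=\psi$ is bounded. By \eqref{eq:Qbound}, the
function $E_8$ is therefore $C^1$ on $[1,\infty)$, with derivative
$\int Q(f,f)\,m\psi$. We claim that
\begin{equation}\label{eq:claim}
\int Q(f,f)\,m\psi\le-\frac\beta5\,E_{8+\gamma}+C\,E_8 .
\end{equation}
This is enough. Indeed, since $\gamma>0$, the function
$(C+\Lambda)\jp v^8-\frac\beta5\jp v^{8+\gamma}$ is bounded above, and
$E_0\le2H(f|\mu)$ by \eqref{eq:compare}.

In \eqref{eq:claim} the function $f$ is fixed. If we replace $b$ by
$b\,\mathbf 1_{\theta\ge\delta}$, both $\beta$ and the left-hand side converge
as $\delta\to0$, by \eqref{eq:pair}. The constants in Lemma~\ref{lem:Povzner}
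and in \eqref{eq:cancel} stay bounded. We may thus assume that $b$ is
integrable, and then all the integrals below converge absolutely.

\smallskip
We first use convexity. For every real $\alpha$,
\[
(2\alpha-\alpha^2)f-(2\alpha+\alpha^2)\mu=q-(f+\mu)(\alpha-a)^2 .
\]
The choices $\alpha=a$ and $\alpha=a'$ give $f\psi=q+\mu\chi$ and
$f\psi'\le q+\mu\chi'$. With $\phi:=m\chi$, we deduce
\[
\int Q(f,f)\,m\psi=\int B\,f_*f\,(m'\psi'-m\psi)
\le\int B\,f_*\,q\,(m'-m)+\int B\,f_*\,\mu\,(\phi'-\phi).
\]
In the last integral $f_*$ can be replaced by $h_*$, because
$\int B\mu_*\mu(\phi'-\phi)=0$. The right-hand side is thus equal to
\begin{align*}
I_1+I_2+I_3:=\int B\,f_*\,q\,(m'-m)
&+\int B\,h_*\big((\mu\phi)'-\mu\phi\big)\\
&+\int B\,h_*\,(\mu-\mu')\,\phi' .
\end{align*}

The term $I_1$ provides the damping. By \eqref{eq:loss},
\begin{equation}\label{eq:I1}
I_1\le-\beta\,E_{8+\gamma}+C\,E_8 .
\end{equation}

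For $I_2$ we apply \eqref{eq:cancel}, and then the Cauchy--Schwarz inequality
with $|h|=\sqrt{q(f+\mu)}$ and $\mu|a|\le\sqrt{q\mu}$:
\begin{equation}\label{eq:I2}
|I_2|\le C\Big(\int|h|\,\jp v^\gamma\Big)
\Big(\int\mu\,|a|\,\jp v^{8+\gamma}\Big)\le C\,E_0 .
\end{equation}

It remains to bound $I_3$. By \eqref{eq:algebra} and Young's inequality,
\[
|h_*\,\phi'|\le3\,q_*m'+6\,\mu_*|a_*a'|\,m'
\le3\,q_*m'+3\,q_*\frac{(m')^2}{m_*}+3\,\mu_*(a')^2\,m_* .
\]
The change of variables \eqref{eq:swap} exchanges $v'$ and $v_*$. It leaves
$\mu_*|\mu'-\mu|$ unchanged, since
$\mu'|\mu_*-\mu'_*|=|\mu'\mu_*-\mu\mu_*|$. Consequently
\[
\int B\,|\mu'-\mu|\,\mu_*(a')^2\,m_*
=\int B\,|\mu'-\mu|\,\mu_*a_*^2\,m'
\le\int B\,|\mu'-\mu|\,q_*m' .
\]
Using \eqref{eq:gain} with $k=8$ and $k=16$, we arrive at
\begin{equation}\label{eq:I3}
|I_3|\le\int B\,|\mu'-\mu|\,q_*\Big(6\,m'+3\,\frac{(m')^2}{m_*}\Big)
\le\Big(\frac68+\frac3{128}\Big)\beta\,E_{8+\gamma}+C\,E_8 .
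\end{equation}
As $\frac68+\frac3{128}<\frac45$, the sum of \eqref{eq:I1}, \eqref{eq:I2} and
\eqref{eq:I3} gives \eqref{eq:claim}. \qed

\section{The relative entropy}\label{sec:entropy}

We now establish \eqref{eq:first} and conclude. Throughout this section, $f_t$
is the solution of Theorem~\ref{th:main}, and we abbreviate
$H(t):=H(f_t|\mu)$ and $D(t):=D(f_t)$.

\subsection{Convergence without rate}
The next lemma is classical. We include its proof to show that no lower bound
on $f_t$ is required.

\begin{lem}\label{lem:soft}
For $1\le t_1\le t_2$, we have
\begin{equation}\label{eq:Htheorem}
H(t_2)+\int_{t_1}^{t_2}D(t)\,dt\le H(t_1).
\end{equation}
Moreover, $f_t\to\mu$ in $\Sch$ as $t\to\infty$.
\end{lem}

\begin{proof}
For $\delta\in(0,1/2)$, let $F:=f+\delta\mu$. We have
$|\log F|\le|\log\delta|+C\jp v^2$ and
$Q(f,f)=Q(F,F)-\delta Q(f,\mu)-\delta Q(\mu,f)$. By conservation of mass,
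\eqref{eq:pair} and \eqref{eq:Qbound},
\[
\frac d{dt}\int F\log F=\int Q(f,f)\log F=-D(F)+O(\delta|\log\delta|).
\]
Integrate in time and let $\delta\to0$. Since $H(t)-\int f_t\log f_t$ is
constant, Fatou's lemma gives~\eqref{eq:Htheorem}.

In particular $D(t_n)\to0$ along some sequence $t_n\to\infty$. After
extraction, $f_{t_n}$ converges in $\Sch$ to some $f_\infty\ge0$
satisfying~\eqref{eq:norm}, and $D(f_\infty)=0$ by Fatou's lemma. The only such
distribution is $\mu$, by the equality case of the $H$ theorem
\cite[Chapter~3]{CIP}. Thus $H(t_n)\to0$, and $H(t)\to0$ by monotonicity. By
\eqref{eq:compare}, the only limit point of $f_t$ in $\Sch$ is $\mu$.
\end{proof}

\subsection{The entropy production estimate}
Below, $o(1)$ denotes a function of time which tends to $0$ as $t\to\infty$.
Lemma~\ref{lem:soft} and \eqref{eq:compare} show that $\|h\|_{L^\infty}=o(1)$
and $E_8=o(1)$.

\begin{prop}\label{prop:entropy}
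For every $\lambda\in(0,\lambda_0)$, we have $D\ge2\lambda H-o(1)\,E_8$.
\end{prop}

\begin{proof}
Let $g:=u/\sqrt\mu$, so that $\|g\|_{L^2(\mu\,dv)}=\|u\|_{L^2}$ and
\[
\sqrt{ff_*}=\sqrt{\mu\mu_*}\,(1+g+g_*)+uu_* .
\]
Since $(x-y)\log(x/y)\ge4(\sqrt x-\sqrt y)^2$, we have
$D\ge\int B(\sqrt{f'f'_*}-\sqrt{ff_*})^2$. The triangle inequality in
$L^2(B\,d\sigma\,dv_*\,dv)$ and \eqref{eq:gap} then give
\begin{equation}\label{eq:triangle}
2\sqrt{\lambda_0}\,\big(\|u\|_{L^2}-\|\Pi g\|_{L^2(\mu\,dv)}\big)
\le2\sqrt{\DD(g)}\le\sqrt D+\sqrt R,
\end{equation}
where $R:=\int B\,(u'u'_*-uu_*)^2$. We estimate $\Pi g$ and $R$, and then
compare $\|u\|_{L^2}$ with $H$.

\smallskip
As $h=2\mu g+u^2$, the conservation laws read
\begin{equation}\label{eq:constraint}
2\int\mu\,g\,\varphi=-\int u^2\varphi
\qquad\text{for }\varphi=1,v_1,v_2,v_3,|v|^2 .
\end{equation}
Hence $\|\Pi g\|_{L^2(\mu\,dv)}\le C\,E_8=o(1)\sqrt{E_8}$.

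\smallskip
Next, write $u'u'_*-uu_*=u_*(u'-u)+u'(u'_*-u_*)$. The squares of these two
terms are exchanged by \eqref{eq:swap}, so $R\le4\int B\,u_*^2\,(u'-u)^2$. From
$(\sqrt x-\sqrt y)^2\le|x-y|$ and \eqref{eq:single}, we get both
$(u'-u)^2\le4\|h\|_{L^\infty}$ and
\[
(u'-u)^2\le2|f'-f|+2|\mu'-\mu|\le C\,\theta\,\jp{v_*}^6\jp{v-v_*}^{-5}.
\]
Fix $p$ with $\max(2s,4/5)<p<1$. A geometric mean of the two bounds yields
\[
(u'-u)^2\le C\,\|h\|_{L^\infty}^{1-p}\,\theta^p\,\jp{v_*}^6\,\jp{v-v_*}^{-5p}.
\]
This is integrable against $B\,d\sigma\,dv$, because $p>2s$ and $5p>3+\gamma$.
Therefore $R\le C\|h\|_{L^\infty}^{1-p}E_8=o(1)\,E_8$.

\smallskip
Finally, $H=\int r(f/\mu)\,u^2$, where
\[
r(x):=\frac{x\log x-x+1}{(\sqrt x-1)^2}
\]
extends continuously to $[0,\infty)$, with $r(1)=2$ and
$0\le r(x)\le C\log(2+x)$. Since $f$ is bounded, $r(f/\mu)\le C\jp v^2$. Since
$f/\mu\to1$ uniformly on every ball, it follows that
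$\sup_v\jp v^{-8}|r(f/\mu)-2|=o(1)$. Thus
$H\le2\|u\|_{L^2}^2+o(1)\,E_8$.

\smallskip
Inserting these three estimates into \eqref{eq:triangle}, we obtain
\[
\sqrt{2\lambda_0H}\le\sqrt D+o(1)\sqrt{E_8}.
\]
By Young's inequality, $2\lambda_0H\le(\lambda_0/\lambda)\,D+o(1)\,E_8$, which
is the result.
\end{proof}

\begin{rem}
The rate does not depend on the domain chosen for $\LL$, because it suffices to
know \eqref{eq:gap} on $C_c^\infty$. Indeed, the $C^{1/2}$ norm of $u$ on the
unit ball centered at $v$ decays rapidly in $v$. The same holds, uniformly in
$n$, for approximations $u_n\in C_c^\infty$ obtained by truncation and
mollification. The integrand of $\DD(u_n/\sqrt\mu)$ is then at most
$C_\ell\,B\,\theta\,(1+|v|^2+|v_*|^2)^{-\ell}$, and so
$\DD(u_n/\sqrt\mu)\to\DD(g)$.
\end{rem}

\subsection{Proof of Theorem~\ref{th:main}}
Fix $0<\lambda<\lambda_1<\lambda_0$. Apply Theorem~\ref{th:tail} with
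$\Lambda:=2\lambda+1$, and set $\varepsilon:=2(\lambda_1-\lambda)/C_\Lambda$.
By \eqref{eq:Htheorem} and Proposition~\ref{prop:entropy}, there is $T\ge1$
such that, in the sense of distributions on $(T,\infty)$,
\[
\frac{dH}{dt}\le-2\lambda_1H+\varepsilon E_8, \qquad
\varepsilon\,\frac{dE_8}{dt}
\le-(2\lambda+1)\,\varepsilon E_8+2(\lambda_1-\lambda)H .
\]
Adding these inequalities, we find
\[
\frac d{dt}\,(H+\varepsilon E_8)\le-2\lambda\,(H+\varepsilon E_8).
\]
The function $H+\varepsilon E_8$ is continuous on $[1,\infty)$, so
$H(t)\le Ce^{-2\lambda t}$ for $t\ge T$. This bound extends to $[0,T]$ because
$H(t)\le H(0)<\infty$. By \eqref{eq:compare},
$\|f_t-\mu\|_{L^1}\le2\sqrt{H(t)}$, and the theorem is proved. \qed

\begin{rem}
Since $\lambda<\lambda_0$ is arbitrary, interpolation with the bounds of
Definition~\ref{def:sol} gives the same rates, for $t\ge1$, in every
polynomially weighted $L^1$ or $H^N$ norm.

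Compactness serves only to produce the time $T$: each $o(1)$ above is bounded by
an explicit function of $\|f_t-\mu\|_{L^\infty}$. If an explicit constant $C$ is
wanted, the second assertion of Lemma~\ref{lem:soft} can be replaced by the
polynomial rate of~\cite{Vill,Mou1}.
\end{rem}

\end{document}
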